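\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\one{{\mathbf{1}}}
\newcommand\UU{{\mathbf{U}}}
\newcommand\hess{\operatorname{Hess}}
\newcommand\tr{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The multilinear extension identity and Frobenius algebras]{The hypersurfaces that satisfy the multilinear Fourier extension identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bennett and Iliopoulou proved an $n$-linear identity for Fourier extension operators on $\R^n$, assuming transversality on the convex hulls of the supports, and showed that the paraboloid needs no such assumption. For $n\geq3$ we find all smooth hypersurfaces, cylindrical ones aside, that share this property of the paraboloid. They are the logarithms of hyperplanes in commutative Frobenius algebras of dimension $n+1$. For every other hypersurface, including every spherical cap, the identity fails for some transversally supported functions. We give the corresponding classification for $n$ different non-cylindrical analytic hypersurfaces, and determine all smooth dispersion relations that obey the higher-dimensional Ozawa--Tsutsumi identity. Finally, we disprove the conjectural inequality on which the identity was modelled.
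\end{abstract}
\maketitle

\section{Introduction}
Let $d=n-1$, and for $1\leq j\leq n$ let $\phi_j$ be a smooth real function on a nonempty open set $U_j\subseteq\R^d$. Its graph $S_j\subseteq\R^n$ has the \emph{Fourier extension operator}
$$
E_jg(x)=\int_{U_j}e^{ix\cdot\Phi_j(\xi)}g(\xi)d\xi,\qquad \Phi_j(\xi)=(\xi,\phi_j(\xi)).
$$
The transversality of $S_1,\hdots,S_n$ is measured by
$$
J(\xi)=\det\begin{pmatrix}1&\cdots&1\\ \nabla\phi_1(\xi_1)&\cdots&\nabla\phi_n(\xi_n)\end{pmatrix},\qquad \xi\in\UU:=U_1\times\cdots\times U_n.
$$
Extending the classical bilinear identity for curves in the plane, Bennett and Iliopoulou \cite[Theorem 1.1]{BI} proved that
\begin{equation}\label{id}
|E_1g_1|^2*\cdots*|E_ng_n|^2\equiv(2\pi)^{nd}\int_{\UU}\frac{|g_1(\xi_1)|^2\cdots|g_n(\xi_n)|^2}{|J(\xi)|}d\xi,
\end{equation}
provided $J$ has no zero on the product of the \emph{convex hulls} of the supports of the $g_j$. They regarded the convex hulls as a technical feature of their proof, and showed that no hypothesis on the supports is needed when every $S_j$ is the paraboloid.

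Identities of a related kind were later found for spheres and hyperboloids in \cite{BV} and \cite{BN}. The closest subsequent work is that of Bennett, Nakamura and Shiraki \cite{BNS}, who derive \eqref{id} from an identity for the $k$-plane transform. That identity requires a global injectivity condition as well as pointwise transversality.\footnote{The global condition is not repeated in the statement of \cite[Corollary 4]{BNS}. Our results show that it has to be read into that statement.} These works do not say which hypersurfaces behave like the paraboloid, and our purpose here is to answer this question.

There is a weak and a strong way to ask it. We call $(S_1,\hdots,S_n)$ \emph{admissible} if \eqref{id} holds for all $g_j\in C_c^\infty(U_j)$ that are \emph{transversally supported}, meaning that $J$ has no zero on the product of the supports themselves. We say that \eqref{id} holds \emph{unconditionally} if it holds in $[0,\infty]$ for all $g_j\in L^1(U_j)$, with the convention $0/0=0$.

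The answer is algebraic. By an \emph{algebra} we mean a commutative associative real algebra $A$ with unit $\one$, whose underlying vector space is $\R\one\oplus\R^n$. For a nonzero linear functional $\lambda$ on $A$ let
$$
\Sigma_\lambda=\{y\in\R^n:\lambda(e^y)=0\},
$$
the exponential being taken in $A$. If the bilinear form $\lambda(ab)$ is nondegenerate, so that $(A,\lambda)$ is a Frobenius algebra, we call $\Sigma_\lambda$ a \emph{Frobenius hypersurface} of $A$. A \emph{period} of $A$ is a vector $v\in\R^n\setminus\{0\}$ with $e^v\in\R\one$. Periods can occur only if $A$ has a quotient isomorphic to $\C$.

On a cylinder $J$ vanishes identically and admissibility is vacuous. We therefore call a point \emph{cylindrical} for $\phi$ if some derivative $\partial_w\phi$, $w\neq0$, is constant near it.

\begin{theorem}\label{main}
Let $n\geq3$, and let $S$ be the graph of a smooth function $\phi$ on a connected open set $U\subseteq\R^d$, whose cylindrical points are not dense in $U$. For $S_1=\cdots=S_n=S$ the following are equivalent.
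\begin{enumerate}
\item[(a)] $(S,\hdots,S)$ is admissible.
\item[(b)] The identity \eqref{id} holds unconditionally.
\item[(c)] $S$ is contained in a Frobenius hypersurface of an algebra $A$, and no two points of $S$ differ by a period of $A$.
\end{enumerate}
\end{theorem}

No curvature is assumed here; it is part of the conclusion. The paraboloid comes from the algebra in which $e_i^2=-2e_n$ for $i<n$ and all other products of basis vectors of $\R^n$ vanish, with $\lambda$ the coefficient of $e_n$. Other algebras give new unconditional identities, for instance for the phases
\begin{equation}\label{examples}
\log\Bigl(1+\sum_{i\leq d}e^{s_i}\Bigr),\qquad \sum_{i\leq k}e^{s_i}+\sum_{k<i\leq d}\pm s_i^2,\qquad s\cdot t+C(s),
\end{equation}
where in the last example $d=2m$ and $C$ is any cubic form on $\R^m$. In the other direction, Theorem \ref{main} shows that the convex hulls in \cite{BI} cannot be dispensed with for any open piece of the sphere or the cone, however small.

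When the $n$ hypersurfaces are allowed to differ there is a dichotomy: either we are essentially in the situation of \cite{BI}, or all of them come from one algebra.

\begin{theorem}\label{tuples}
Let $n\geq3$. Suppose that each $U_j$ is convex, that each $\phi_j$ is real analytic, and that no derivative $\partial_w\phi_j$, $w\neq0$, is constant. The following are equivalent.
\begin{enumerate}
\item[(a)] $(S_1,\hdots,S_n)$ is admissible.
\item[(b)] The identity \eqref{id} holds unconditionally.
\item[(c)] Either $J$ does not take both signs on $\UU$, or there are signs $\epsilon_j=\pm1$ and an algebra $A$ such that each $\epsilon_jS_j$ is contained in a Frobenius hypersurface of $A$, and no period of $A$ lies in $\bigcap_j(S_j-S_j)$.
\end{enumerate}
\end{theorem}

For curved hypersurfaces the local version does not need analyticity.

\begin{corollary}\label{local}
Let $n\geq3$, let the $\phi_j$ be smooth, and suppose that $J(\xi)=0$ and that each $\hess\phi_j(\xi_j)$ is nonsingular. Then \eqref{id} holds for all integrable $g_j$ supported sufficiently close to $\xi_j$ if and only if there are signs $\epsilon_j$ and an algebra $A$ such that each $\epsilon_jS_j$ coincides near $\epsilon_j\Phi_j(\xi_j)$ with a Frobenius hypersurface of $A$.
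\end{corollary}

Examples in Section \ref{sec:nec} show that Theorem \ref{tuples} becomes false if we allow $n=2$, or cylinders, or merely smooth phases. For such tuples we have a necessary and sufficient geometric condition for admissibility (Proposition \ref{criterion}), but no classification.

In the two cases of most interest, the Frobenius hypersurfaces form a short list.

\begin{proposition}\label{list}
Let $n\geq3$. Up to affine equivalence, the Frobenius hypersurfaces whose second fundamental form is definite at some point are
$$
y_n=\sum_{i\leq k}e^{y_i}+\sum_{k<i<n}y_i^2\quad(0\leq k<n),\qquad \sum_{i\leq n}e^{y_i}=1,\qquad \sum_{i<n}e^{y_i}=\cos y_n.
$$
Up to affine equivalence, the nonempty Frobenius surfaces in $\R^3$ are
\begin{gather*}
z=x^2\pm y^2,\qquad z=xy+x^3,\qquad x\cos z=y\sin z,\qquad z=x^2\pm e^y,\\
z=xe^y,\qquad z=e^x\cos y,\qquad e^z\cos x=\cos y,\\
z=e^x\pm e^y,\qquad \cos z=e^x\pm e^y,\qquad e^x+e^y\pm e^z=1.
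\end{gather*}
\end{proposition}

The second list contains Cayley's ruled cubic, the helicoid and Scherk's surface, all familiar from Lie's theory of translation surfaces. The construction of $\Sigma_\lambda$ also has a history. For local algebras it gives the graphs of the nil-polynomials of Fels, Isaev, Kaup and Kruzhilin \cite{FIKK}; see also \cite{Isaev}. The link between finite-dimensional algebras and commutative groups acting on projective space is due to Knop and Lange \cite{KL} and Hassett and Tschinkel \cite{HT}. In the plane, curves whose translates behave like lines are studied by Solymosi and Szab\'o \cite{SS}, and over finite fields by Eberhard and Manners \cite{EM}. The main point here is that the identity \eqref{id} forces this structure once $n\geq3$.

As in \cite{BI}, the identity belongs to a one-parameter family. For $\sigma\in\R$ let
$$
T_\sigma(g_1,\hdots,g_n)(x_1,\hdots,x_n)=\int_{\UU}|J(\xi)|^\sigma\prod_{j=1}^ne^{ix_j\cdot\Phi_j(\xi_j)}g_j(\xi_j)\,d\xi,
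$$
and consider
\begin{equation}\label{idsigma}
\int_{x_1+\cdots+x_n=0}|T_\sigma(g_1,\hdots,g_n)|^2dx=(2\pi)^{nd}\int_{\UU}|J(\xi)|^{2\sigma-1}\prod_{j=1}^n|g_j(\xi_j)|^2d\xi,
\end{equation}
where $dx=dx_1\cdots dx_{n-1}$. Suppose that all the $\phi_j$ equal $\phi$, and put $u_j=e^{it\phi(D)}f_j$. The case $\sigma=1/2$ then reads
\begin{equation}\label{ot}
\int_{\substack{x_1+\cdots+x_n=0\\ t_1+\cdots+t_n=0}}\bigl||J(D)|^{1/2}(u_1(x_1,t_1)\cdots u_n(x_n,t_n))\bigr|^2dxdt=\|f_1\|_2^2\cdots\|f_n\|_2^2,
\end{equation}
where now $x_j\in\R^d$. For the Schr\"odinger equation this is due to Ozawa and Tsutsumi \cite{OT} when $d=1$, and to \cite{BI} in general. Here our classification needs no nondegeneracy assumption at all.

\begin{theorem}\label{ozts}
Let $d\geq2$ and let $\phi$ be any smooth real function on a connected open set $U\subseteq\R^d$. Then \eqref{ot} holds for all $\widehat{f}_j\in C_c^\infty(U)$ if and only if the graph of $\phi$ satisfies condition {\rm(c)} of Theorem \ref{main}. In that case \eqref{idsigma} holds for every $\sigma\in\R$ whenever $|J|^\sigma g_1\otimes\cdots\otimes g_n$ is integrable.
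\end{theorem}

We end with the conjectures that motivated these identities. They are recorded in \cite{BI}, where they are traced to discussions with Carbery. The first is that
\begin{equation}\label{conj}
\int_{\R^n}|T_\sigma(g_1,\hdots,g_n)(x,\hdots,x)|^{2/d}dx\lesssim\Bigl(\int_{\UU}|J(\xi)|^{2\sigma-1}\prod_{j=1}^n|g_j(\xi_j)|^2d\xi\Bigr)^{1/d}.
\end{equation}
For $\sigma=0$ it asserts that the right hand side of \eqref{id} controls $\|E_1g_1\cdots E_ng_n\|_{2/d}^2$. The second is the Kakeya analogue
\begin{equation}\label{kak}
\int_{\R^n}\Bigl(\sum_{T_1,\hdots,T_n}\theta^{2\sigma}\prod_{j=1}^nc_{T_j}\chi_{T_j}\Bigr)^{1/d}\lesssim\Bigl(\sum_{T_1,\hdots,T_n}\theta^{2\sigma-1}\prod_{j=1}^nc_{T_j}\Bigr)^{1/d}.
\end{equation}
Here $T_j$ runs over a finite family $\mathbb{T}_j$ of doubly infinite tubes of unit cross-section, $c_T\geq0$, $e(T)$ is the unit direction of $T$, and $\theta=|e(T_1)\wedge\cdots\wedge e(T_n)|$ is assumed nonzero. The case $\sigma=1/2$ of \eqref{kak} is a theorem \cite{BG}, \cite{CV}.

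\begin{theorem}\label{false}
Let $n\geq3$. If $\sigma<1/2$, then \eqref{conj} fails whenever $S_1=\cdots=S_n$ has a point of nonzero Gaussian curvature, even for transversally supported functions. The inequality \eqref{kak} holds if and only if $\sigma\geq1/2$.
\end{theorem}

We do not decide \eqref{conj} for $\sigma\geq1/2$.

\subsubsection*{Organisation of the paper.} Section \ref{sec:geom} turns \eqref{id} into a statement about chords. In Section \ref{sec:suff} we prove the new identities. Section \ref{sec:rigid} contains the main step, which recovers an algebra from the identity, and in Section \ref{sec:nec} we complete the proofs of Theorems \ref{main}, \ref{tuples} and \ref{ozts} and Corollary \ref{local}. Proposition \ref{list} and Theorem \ref{false} are proved in Sections \ref{sec:list} and \ref{sec:false}.

\section{A geometric reformulation}\label{sec:geom}
A \emph{collision} is a pair of distinct points $\xi,\xi'\in\UU$ for which the chord $\Phi_j(\xi_j')-\Phi_j(\xi_j)$ is independent of $j$. It is \emph{transversal} if $J$ is nonzero at all $2^n$ points of $\prod_j\{\xi_j,\xi_j'\}$.

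The next proposition is the Plancherel argument of \cite{BI} with multiplicities retained. A similar necessity statement, for densities that need not be tensor products, appears in \cite[Section 4]{BNS}.

\begin{proposition}\label{criterion}
Let $n\geq2$ and $\sigma\in\R$.
\begin{enumerate}
\item[(i)] Suppose that $J\neq0$ almost everywhere, and that $J(\xi)J(\xi')=0$ for every collision. Then \eqref{idsigma} holds whenever $G=|J|^\sigma g_1\otimes\cdots\otimes g_n$ is integrable. In particular, \eqref{id} holds unconditionally.
\item[(ii)] The identity \eqref{idsigma} holds for all transversally supported $g_j\in C_c^\infty(U_j)$ if and only if there is no transversal collision. In particular, the absence of transversal collisions is equivalent to admissibility.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $\sigma=0$ of \eqref{idsigma} is \eqref{id} at the origin, and other points are reached by modulating $g_n$. So it is enough to consider \eqref{idsigma}. Define $\Pi:\UU\to\R^{nd}$ by
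$$
\Pi(\xi)=\bigl(\Phi_j(\xi_j)-\Phi_n(\xi_n)\bigr)_{j<n}.
$$
Collisions are the pairs of distinct points with the same image. Passing to the variables $\xi_j-\xi_n$ $(j<n)$ and $\xi_n$, we see that $|\det D\Pi|=|J|$.

In both parts $G$ is integrable and vanishes almost everywhere on $\{J=0\}$. Hence $\Pi$ pushes $Gd\xi$ forward to the integrable function
$$
\varrho(z)=\sum_{\Pi(\xi)=z,\ J(\xi)\neq0}\frac{G(\xi)}{|J(\xi)|}.
$$
On $x_1+\cdots+x_n=0$, the function $T_\sigma(g_1,\hdots,g_n)$ is a Fourier transform of $\varrho$. By Plancherel's theorem the left hand side of \eqref{idsigma} is $(2\pi)^{nd}\int|\varrho|^2$, whether finite or not. By a change of variables the right hand side is
$$
(2\pi)^{nd}\int\sum_{\Pi(\xi)=z,\ J(\xi)\neq0}\frac{|G(\xi)|^2}{|J(\xi)|^2}\,dz.
$$
The two agree if each sum has at most one nonzero term. This proves (i) and the sufficiency in (ii).

Given a transversal collision, choose $g_j\geq0$ positive at $\xi_j$ and $\xi_j'$, and supported so close to these points that the $g_j$ are transversally supported. Then the right hand side is finite, all terms are nonnegative, and at least two are positive for each $z$ near $\Pi(\xi)$. The left hand side is therefore strictly larger.
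\end{proof}

We also need an integrated form of the mean value argument in \cite{BI}.

\begin{lemma}\label{onesign}
If the $U_j$ are convex and $J$ does not take both signs, then $J(\xi)=0$ for every collision $\xi,\xi'$.
\end{lemma}

\begin{proof}
Let $(w,\tau)$ be the common chord, so that $w\neq0$. The $n$ vectors $\int_0^1\nabla\phi_j(\xi_j+tw)dt$ lie in the affine hyperplane $\{p:p\cdot w=\tau\}$. By multilinearity,
$$
\int_{[0,1]^n}J(\xi_1+t_1w,\hdots,\xi_n+t_nw)\,dt=0.
$$
The integrand is continuous and of one sign, so it vanishes identically.
\end{proof}

\section{The proof of Theorems \ref{main} and \ref{tuples}: sufficiency}\label{sec:suff}
Let $\Gamma:\R^n\times\R^n\to\R^n$ be symmetric and bilinear. We say that a hypersurface with local defining function $F$ is a \emph{$\Gamma$-surface} if at each of its points
\begin{equation}\label{gamma}
d^2F(X,Y)=dF(\Gamma(X,Y))\quad\text{for all tangent vectors }X,Y.
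\end{equation}
This does not depend on the choice of $F$. If $S$ is a $\Gamma$-surface, then $-S$ is a $(-\Gamma)$-surface. For the graph of $\phi$, with normal $N=(\nabla\phi,-1)$, the condition is
\begin{equation}\label{gammagraph}
\partial_w^2\phi=N\cdot\Gamma(W,W),\qquad W=(w,\partial_w\phi),\quad w\in\R^d.
\end{equation}
For an algebra $A$, we let $\Gamma_A(X,Y)$ be the $\R^n$-component of the product $XY$.

\begin{lemma}\label{sigma}
Let $A$ be an algebra.
\begin{enumerate}
\item[(i)] Each $\Sigma_\lambda$ is a closed analytic hypersurface and a $\Gamma_A$-surface. Its Gaussian curvature is nonzero at a given point if and only if the form $\lambda(ab)$ is nondegenerate.
\item[(ii)] Near each of its points, a $\Gamma_A$-surface coincides with some $\Sigma_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(y)=\lambda(e^y)$, fix $y\in\Sigma_\lambda$, and put $\mu(a)=\lambda(e^ya)$. At $y$ we have
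$$
dF(X)=\mu(X),\qquad d^2F(X,Y)=\mu(XY).
$$
Since $\mu\neq0$ and $\mu(\one)=0$, it follows that $dF\neq0$ and that \eqref{gamma} holds.

For the form $\mu(ab)$, the vector $\one$ is isotropic and its orthogonal complement is the hyperplane $\R\one\oplus T_y\Sigma_\lambda$. This form is therefore the orthogonal sum of a plane of signature $(1,1)$ and a copy of $d^2F|_{T_y\Sigma_\lambda}$. As $e^y$ is invertible, $\mu(ab)$ is nondegenerate exactly when $\lambda(ab)$ is. This proves (i).

For (ii), let $y$ be a point of a $\Gamma_A$-surface $S$. Choose $\mu\neq0$ vanishing on $\R\one\oplus T_yS$, and let $\lambda(a)=\mu(e^{-y}a)$. Then $S$ and $\Sigma_\lambda$ are tangent at $y$. Write both locally as graphs. By \eqref{gammagraph}, their gradients solve the same polynomial system of ordinary differential equations along each ray from the base point, with the same initial value. Hence the graphs agree.
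\end{proof}

\begin{lemma}\label{period}
Let $\Sigma_{\lambda_1},\hdots,\Sigma_{\lambda_n}$ come from the same algebra $A$. Suppose that $v\neq0$, that $y^j$ and $y^j+v$ lie in $\Sigma_{\lambda_j}$ for each $j$, and that the normals at $y^1,\hdots,y^n$ are linearly independent. Then $v$ is a period. Moreover, the periods of $A$ are bounded away from $0$.
\end{lemma}

\begin{proof}
The functionals $a\mapsto\lambda_j(e^{y^j}a)$ restrict on $\R^n$ to the normals, so they are linearly independent. Their common kernel is thus a line, and it contains both $\one$ and $e^v$.

If $e^v\in\R\one$ and $v$ is small, then $e^v=e^{s\one}$ with $s$ small. Since $\exp$ is injective near $0\in A$, we get $v=s\one$, and so $v=0$.
\end{proof}

We now prove that (c) implies (b) in both theorems; clearly (b) implies (a).

Suppose first that we are in the first alternative of Theorem \ref{tuples}(c). Since no $\partial_w\phi_j$ is constant, the normals of each $S_j$ span $\R^n$. By multilinearity the analytic function $J$ is not identically zero, so it is nonzero almost everywhere. Lemma \ref{onesign} and Proposition \ref{criterion}(i) give (b).

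In the remaining cases we may assume that all $\epsilon_j=1$. Indeed, $-S_j$ is the graph of $-\phi_j(-\,\cdot)$, and passing to this phase and to the function $\overline{g_j(-\,\cdot)}$ conjugates $E_jg_j$ and changes neither side of \eqref{id}. By Lemma \ref{sigma}(i) each $\nabla\phi_j$ is a local diffeomorphism, so $J\neq0$ almost everywhere. By Lemma \ref{period}, a collision with $J(\xi)\neq0$ would give a period in $\bigcap_j(S_j-S_j)$. Hence Proposition \ref{criterion}(i) applies again. \qed

\medskip
Let us check the examples from the introduction. The first phase in \eqref{examples} comes from the product algebra $\R^{n+1}$. The second comes from the product of $\R^k$ with the algebra of a paraboloid of the appropriate signature. For the third, take $\R^n=\R^m\oplus\R^m\oplus\R$ with
$$
(s,t,\tau)(s',t',\tau')=\bigl(0,\ 6C(s,s',\cdot),\ -s\cdot t'-s'\cdot t\bigr),
$$
where $C$ also denotes the associated symmetric trilinear form, and let $\lambda$ be the last coordinate. None of these algebras has periods.

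The cone is excluded by Lemma \ref{sigma}(i). If an open piece of the unit sphere lay in some $\Sigma_\lambda$, then by analyticity the whole sphere would. For $0<|v|<2$ the points $y$ with $|y|=|y+v|=1$ span $\R^n$, so every such $v$ would be a period, contrary to Lemma \ref{period}.

\section{Local rigidity}\label{sec:rigid}
In this section $n\geq3$ and $(S_1,\hdots,S_n)$ is admissible. We write $N_j=(\nabla\phi_j,-1)$, and $W=(w,\tau)\in\R^d\times\R$. Note that if $W\neq0$ is orthogonal to some $N_j(\xi_j)$, then $w\neq0$.

A pair $(\xi,W)$ with $W\neq0$ is called \emph{$k$-regular} if
\begin{itemize}
\item $N_j(\xi_j)\cdot W=0$ for all $j$;
\item the vectors $N_j(\xi_j)$, $j\neq k$, are linearly independent;
\item $\hess\phi_j(\xi_j)w\neq0$ for all $j\neq k$.
\end{itemize}
The necessity of our conditions rests on the following.

\begin{proposition}\label{rigid}
Suppose that $(\xi,W)$ is $k$-regular, and that $\hess\phi_k$ has constant rank near $\xi_k$. If this rank is less than $d$, then $\xi_k$ is cylindrical for $\phi_k$. If it equals $d$, then $S_k$ coincides near $\Phi_k(\xi_k)$ with a Frobenius hypersurface.
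\end{proposition}

The proof needs three lemmas. The first expresses the fact that a generic fold of $\Pi$ creates transversal collisions.

\begin{lemma}\label{fold}
Let $\xi\in\UU$ and write $N_j=N_j(\xi_j)$. Suppose that $N_1,\hdots,N_{n-1}$ are linearly independent and that $N_n=\sum_{j<n}c_jN_j$. Let $W\neq0$ be orthogonal to these vectors, and put $a_j=\partial_w^2\phi_j(\xi_j)$. Then
$$
a_n=\sum_{j<n}\epsilon_jc_ja_j\quad\text{for some signs }\epsilon_j=\pm1.
$$
\end{lemma}

\begin{proof}
Suppose not. Let $F_j(y)=\phi_j(\xi_j+y')-\phi_j(\xi_j)-y_n$, where $y=(y',y_n)$. Near the origin, the equations $F_1=\cdots=F_{n-1}=0$ define a curve $\gamma=(\alpha,\beta)$ in $\R^d\times\R$, with $\gamma(0)=0$ and $\dot\gamma(0)=W$. The function
$$
h(t)=F_n(\gamma(t))=\Bigl(F_n-\sum_{j<n}c_jF_j\Bigr)(\gamma(t))
$$
has $h'(0)=0$ and $h''(0)=a_n-\sum_{j<n}c_ja_j\neq0$. Hence for small $t>0$ there is $s=-t+O(t^2)$ with $h(s)=h(t)$. The points $(\xi_j+\alpha(s))_j$ and $(\xi_j+\alpha(t))_j$ form a collision, with chord $\gamma(t)-\gamma(s)$.

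The $2^n$ points associated with this collision have the form $(\xi_j+\epsilon_jtw+O(t^2))_j$, with $\epsilon_j=\pm1$. We have $\det(N_1,\hdots,N_{n-1},Z)=\kappa W\cdot Z$ for some $\kappa\neq0$, and $W\cdot\partial_wN_j=a_j$. Differentiating one column at a time, we find that the determinant of the normals at such a point is
$$
\kappa t\Bigl(\epsilon_na_n-\sum_{j<n}\epsilon_jc_ja_j\Bigr)+O(t^2).
$$
This is $\pm J$, and it is nonzero for small $t$. The collision is thus transversal, contradicting Proposition \ref{criterion}(ii).
\end{proof}

The other two lemmas do not involve admissibility. In both we use an elementary divisibility fact: if a polynomial map $P:\R^m\to\R^m$, $m\geq2$, satisfies $x\wedge P(x)=0$, then $P(x)=q(x)x$ for a polynomial $q$.

\begin{lemma}\label{quadratic}
Let $\mathcal{W},\mathcal{N}\subseteq\R^n$ be open neighbourhoods of nonzero orthogonal vectors $W_0,\nu_0$, and let $X:\mathcal{W}\to\R^n$ be smooth. Suppose that for each $\nu\in\mathcal{N}$ there is a quadratic form $Q_\nu$ on $\nu^\perp$ with $Q_\nu(W)=\nu\cdot X(W)$ for $W\in\mathcal{W}\cap\nu^\perp$. Then there is a symmetric bilinear map $\Gamma$ such that $Q_\nu(W)=\nu\cdot\Gamma(W,W)$ for all $\nu$ near $\nu_0$ and all $W\in\nu^\perp$.
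\end{lemma}

\begin{proof}
After a linear change of coordinates, acting dually on $\nu$, we have $W_0=(1,0)$ and $\nu_0=(0,a_0)$ in $\R\times\R^d$. Subtracting a multiple of $W$ from $X(W)$ does not affect the hypothesis, so we may assume that $X(1,u)=(0,f(u))$ for small $u$.

Let $a$ be close to $a_0$, let $e\perp a$, and take $\nu=(-a\cdot u,a)$. Then $a\cdot f(u+te)=Q_\nu(1,u+te)$ is a polynomial of degree at most two in $t$, so $a\cdot\partial_e^3f(u)=0$. Since $d\geq2$, there is a nonzero $e_0\perp a_0$. For $e$ near $e_0$ the permitted vectors $a$ fill a nonempty open subset of $e^\perp$, and so
$$
e\wedge\partial_e^3f(u)=0.
$$
Being polynomial in $e$, this holds for all $e\in\R^d$.

Differentiating in $u$ gives $e\wedge\partial_b\partial_e^3f=0$ for every $b$, and in particular $e\wedge\partial_e^4f=0$. Differentiating the latter with respect to $e$ in the direction $b$ gives
$$
0=b\wedge\partial_e^4f+4e\wedge\partial_b\partial_e^3f=b\wedge\partial_e^4f.
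$$
As $b$ is arbitrary and $d\geq2$, we conclude that $\partial_e^4f=0$.

Thus $f$ is a polynomial of degree at most three, and its cubic part has the form $q(u)u$ with $q$ a quadratic form. The map $(0,f(u))-q(u)(1,u)$ has degree at most two, so it equals $\Gamma((1,u),(1,u))$ for some symmetric bilinear $\Gamma$. For $\nu$ near $\nu_0$, the quadratic forms $Q_\nu(W)$ and $\nu\cdot\Gamma(W,W)$ now agree on a nonempty open cone in $\nu^\perp$, and hence on all of $\nu^\perp$.
\end{proof}

The last lemma is a constant-coefficient version of the classical theorem, going back to Weyl, that a connection with many totally geodesic hypersurfaces is projectively flat in dimensions at least three. We give a direct proof.

\begin{lemma}\label{algebra}
If some $\Gamma$-surface in $\R^n$ has a point of nonzero Gaussian curvature, then $\Gamma=\Gamma_A$ for an algebra $A$.
\end{lemma}

\begin{proof}
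Write $\Gamma_X=\Gamma(X,\cdot)$. If $X,Y$ are vector fields tangent to the surface, then differentiating $dF(Y)=0$ and using \eqref{gamma} shows that $\nabla_XY=\partial_XY+\Gamma(X,Y)$ is tangent too. For tangent $X,Y,Z$, the same is then true of
$$
R(X,Y)Z:=\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z=[\Gamma_X,\Gamma_Y]Z.
$$
By the curvature assumption, the tangent spaces include an open set of hyperplanes. Hence, for a nonempty open set of pairs $(X,Y)$, the vector $R(X,Y)X$ is orthogonal to a nonempty open subset of $\{X,Y\}^\perp$. This gives
$$
X\wedge Y\wedge R(X,Y)X=0,
$$
first for those pairs and then, as a polynomial identity, for all $X,Y\in\R^n$.

Define the symmetric bilinear form
$$
b(X,Z)=\tfrac1d\tr\bigl(Y\mapsto R(X,Y)Z\bigr)=\tfrac1d\tr\bigl(\Gamma_X\Gamma_Z-\Gamma_{\Gamma(X,Z)}\bigr),
$$
and set
$$
R'(X,Y)Z=R(X,Y)Z-b(X,Z)Y+b(Y,Z)X.
$$
We claim that $R'=0$. It is antisymmetric in $X,Y$, its cyclic sum vanishes, and it has zero trace as a function of any one of its three arguments. For $X\neq0$, the map $Y\mapsto R'(X,Y)X$ kills $X$ and induces a traceless map of $\R^n/\R X$ of which every nonzero vector is an eigenvector. The induced map is therefore zero, so $R'(X,Y)X=\omega(X,Y)X$ with $\omega$ bilinear. Polarising,
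$$
R'(X,Y)Z+R'(Z,Y)X=\omega(X,Y)Z+\omega(Z,Y)X.
$$
Taking the trace in $Z$ gives $(n+1)\omega=0$. So $R'$ is alternating in all three arguments, and as its cyclic sum vanishes, $R'=0$.

Give $A=\R\one\oplus\R^n$ the commutative product with unit $\one$ determined by $XY=b(X,Y)\one+\Gamma(X,Y)$, and let $L_X$ denote multiplication by $X$. The identity $R'=0$ says that
$$
[L_X,L_Y]a=\kappa_{X,Y}(a)\one\qquad(a\in A)
$$
for certain linear functionals $\kappa_{X,Y}$. The $\R^n$-component of the Jacobi identity for $L_X,L_Y,L_Z$ is
$$
\kappa_{X,Y}(a)Z+\kappa_{Y,Z}(a)X+\kappa_{Z,X}(a)Y=0.
$$
Since $n\geq3$, we may take $Z$ outside the span of $X$ and $Y$, and so $\kappa_{X,Y}=0$. Thus all multiplication operators commute. For a commutative product this is associativity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
We may take $k=n$, and we write $\phi=\phi_n$, $N=N_n$. Let $W'=(w',\tau')$ range over a small neighbourhood $\mathcal{W}$ of $W$. For $j<n$, since $\hess\phi_j(\xi_j)w\neq0$, the implicit function theorem provides $\xi_j'$ near $\xi_j$ with $N_j(\xi_j')\cdot W'=0$. These $n-1$ normals form a basis of $(W')^\perp$. For each choice of signs, pick $X\in\R^n$ with $N_j(\xi_j')\cdot X=\epsilon_j\partial_{w'}^2\phi_j(\xi_j')$ for all $j<n$. This defines a finite set $\mathcal{X}(W')$, and by Lemma \ref{fold},
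\begin{equation}\label{finite}
\partial_{w'}^2\phi(\eta)\in\{N(\eta)\cdot X:X\in\mathcal{X}(W')\}\quad\text{whenever }N(\eta)\cdot W'=0.
\end{equation}

Suppose first that the rank is less than $d$. In a suitable small neighbourhood of $\xi_n$, the level sets of $\nabla\phi$ are connected submanifolds with tangent spaces $\ker\hess\phi$. Let $w'$ be close to $w$. On such a level set both $N$ and $W'=(w',\partial_{w'}\phi)\in\mathcal{W}$ are constant. By \eqref{finite}, $\partial_{w'}^2\phi$ takes finitely many values there, and so is constant. As $w'$ ranges over an open set, $\hess\phi$ is constant on each level set.

It follows that $d^3\phi(K,\cdot,\cdot)=0$ for every smooth vector field $K$ in $\ker\hess\phi$. Differentiating $(\hess\phi)K=0$, we obtain $(\hess\phi)\partial_uK=0$ for all $u$. The bundle $\ker\hess\phi$ is thus preserved by differentiation, and so is constant. If $w_0\neq0$ belongs to it, then $\partial_{w_0}\phi$ is constant near $\xi_n$, as required.

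Suppose now that the rank is $d$. Then $\nabla\phi$ maps a neighbourhood of $\xi_n$ diffeomorphically onto a ball $P$. Let $M(p)$ be the Hessian at the point corresponding to $p\in P$, and let
$$
H_{W'}=\{p\in\R^d:p\cdot w'=\tau'\}.
$$
After shrinking $\mathcal{W}$, the convex set $H_{W'}\cap P$ is nonempty. By \eqref{finite} it is covered by finitely many relatively closed sets, on each of which the smooth function $w'\cdot M(p)w'$ agrees with an affine function. Their interiors have dense union, so the second derivatives of this function along $H_{W'}$ vanish identically. Hence
$$
w'\cdot M(p)w'=(p,-1)\cdot X(W')\qquad(p\in H_{W'}\cap P)
$$
for a unique $X(W')\perp W'$. Evaluating at $d$ affinely independent points of $H_{W'}\cap P$ that depend smoothly on $W'$, we see that $X$ is smooth.

We may now apply Lemma \ref{quadratic} with $\nu_0=N(\xi_n)$ and $Q_\nu(W')=\rho\,w'\cdot M(p)w'$ for $\nu=\rho(p,-1)$. It shows that \eqref{gammagraph} holds near $\xi_n$ for some $\Gamma$. Lemmas \ref{algebra} and \ref{sigma} complete the proof.
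\end{proof}

\section{The proof of Theorems \ref{main} and \ref{tuples}: necessity}\label{sec:nec}
We keep the notation of Section \ref{sec:rigid}, and continue to assume that $n\geq3$. We first produce curvature.

\begin{lemma}\label{curv}
Suppose that $(S_1,\hdots,S_n)$ is admissible, the $U_j$ are connected, no $\phi_j$ has a cylindrical point, and $J$ takes both signs. Then there is $\xi\in\UU$ such that $J(\xi)=0$, any $n-1$ of the $N_j(\xi_j)$ are linearly independent, and every $\hess\phi_j(\xi_j)$ is nonsingular.
\end{lemma}

\begin{proof}
The values of $N_j$ on any nonempty open set span $\R^n$, so by multilinearity $\{J\neq0\}$ is dense. We may therefore choose $\xi^\pm$ with $\pm J(\xi^\pm)>0$ and with $J\neq0$ on $\prod_j\{\xi_j^+,\xi_j^-\}$. Changing one coordinate at a time, and relabelling, we find $\xi_1,\hdots,\xi_{n-1}$ such that $J(\xi_1,\hdots,\xi_{n-1},\cdot)$ takes both signs. This property is stable under perturbation.

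Define $W$ by $W\cdot Z=\det(N_1(\xi_1),\hdots,N_{n-1}(\xi_{n-1}),Z)$. For $j<n$ we have
$$
u\cdot\hess\phi_j(\xi_j)w=\det(N_1,\hdots,N_{n-1},\partial_uN_j).
$$
For a dense set of $\xi_j$ some $\partial_uN_j$ is nonzero, and it is then independent of $N_j$ because its last coordinate is zero. By multilinearity in the other normals, the open condition $\hess\phi_j(\xi_j)w\neq0$ holds for a dense set of $(\xi_1,\hdots,\xi_{n-1})$. Let $U_j^\circ$ be the dense open set on which $\hess\phi_j$ has locally constant rank. After a perturbation, $\xi_j\in U_j^\circ$ and $\hess\phi_j(\xi_j)w\neq0$ for all $j<n$.

Since $N_n\cdot W$ takes both signs on $U_n$, it has a zero. Choose $\xi_n\in U_n^\circ$ close to this zero, replace $W$ by the nearby vector $(w,\partial_w\phi_n(\xi_n))$, and use the implicit function theorem to restore $N_j(\xi_j)\cdot W=0$ for $j<n$. Now $(\xi,W)$ is $n$-regular, so $\hess\phi_n(\xi_n)$ is nonsingular by Proposition \ref{rigid}.

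We may consequently move $\nabla\phi_n(\xi_n)$ within an open subset of $H_W$. Do so in such a way that all its barycentric coordinates with respect to $\nabla\phi_j(\xi_j)$, $j<n$, are nonzero. Then $(\xi,W)$ is $k$-regular for every $k$, and Proposition \ref{rigid} shows that all the Hessians are nonsingular.
\end{proof}

\begin{lemma}\label{analytic}
Suppose that $(S_1,\hdots,S_n)$ is admissible, $J(\xi)=0$, and every $\hess\phi_j(\xi_j)$ is nonsingular. Then each $S_k$ coincides near $\Phi_k(\xi_k)$ with a Frobenius hypersurface. In particular, $\phi_k$ is analytic near $\xi_k$.
\end{lemma}

\begin{proof}
Choose $W\neq0$ orthogonal to all the normals. Move the points $\xi_j$, $j\neq k$, slightly, so that their gradients are affinely independent points of $H_W$. The resulting pair is $k$-regular, and Proposition \ref{rigid} applies.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(c)} in Theorem \ref{tuples}]
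Suppose that $J$ takes both signs. By analyticity there are no cylindrical points, so Lemma \ref{curv} provides a point $\xi$. By Lemma \ref{analytic}, near $\Phi_j(\xi_j)$ each $S_j$ is a $\Gamma_j$-surface, where $\Gamma_j=\Gamma_{A_j}$ for some algebra $A_j$. We must compare these algebras.

Consider the connected analytic manifold
$$
\mathcal{M}=\{(W,\nu_1,\hdots,\nu_n):W\neq0,\ \nu_j\in W^\perp,\ \nu_1+\cdots+\nu_n=0\}.
$$
It has a point at which each $\nu_j$ is a nonzero multiple of $N_j(\xi_j)$. As the Hessians are nonsingular, at nearby points each $\nu_j$ is a nonzero multiple of some $N_j(\xi_j')$ with $\xi_j'$ close to $\xi_j$. By Lemma \ref{fold} and \eqref{gammagraph},
$$
\prod_{\epsilon\in\{\pm1\}^n,\ \epsilon_n=1}\ \sum_{j=1}^n\epsilon_j\,\nu_j\cdot\Gamma_j(W,W)=0
$$
on a nonempty open subset of $\mathcal{M}$. By analyticity, one factor vanishes on all of $\mathcal{M}$. In that factor take $\nu_j=-\nu_n$ and the other $\nu_i$ equal to zero. We find that
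$$
\nu\cdot\epsilon_j\Gamma_j(W,W)=\nu\cdot\Gamma_n(W,W)\quad\text{whenever }\nu\perp W.
$$
Thus an open piece of $\epsilon_jS_j$ is a $\Gamma_n$-surface. By Lemma \ref{sigma}, a possibly smaller piece lies in a Frobenius hypersurface $\Sigma_{\lambda_j}$ of $A=A_n$. The analytic function $\lambda_j(e^{\epsilon_j\Phi_j})$ then vanishes on all of $U_j$.

It remains to exclude a period $v\in\bigcap_j(S_j-S_j)$. Each $\epsilon_j\Sigma_{\lambda_j}$ is invariant under translation by $v$, and contains $S_j$ as a relatively open subset. So on a nonempty open subset of $U_j$, the point $\Phi_j(\xi_j)+v$ equals some $\Phi_j(\xi_j')$, and $\nabla\phi_j(\xi_j')=\nabla\phi_j(\xi_j)$. Choose such $\xi_j$ with $J(\xi)\neq0$. Then $\xi,\xi'$ is a transversal collision, which is impossible.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(c)} in Theorem \ref{main}]
Let $B\subseteq U$ be a ball without cylindrical points. On $B^n$ the function $J$ is antisymmetric and not identically zero, so it takes both signs. By Lemma \ref{curv}, $\hess\phi$ is nonsingular somewhere. At \emph{every} point $\eta$ where it is nonsingular, Lemma \ref{analytic} applies with $\xi=(\eta,\hdots,\eta)$.

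In particular, there is a Frobenius hypersurface $\Sigma_\lambda$ for which the interior $O$ of $\{\eta\in U:\Phi(\eta)\in\Sigma_\lambda\}$ is nonempty. Let $\eta\in\overline{O}\cap U$. Then $\Phi(\eta)\in\Sigma_\lambda$, and by continuity the Gaussian curvatures of $S$ and $\Sigma_\lambda$ there agree in modulus. So $\hess\phi(\eta)$ is nonsingular, $\phi$ is analytic near $\eta$, and $\lambda(e^\Phi)$ vanishes near $\eta$. Hence $O$ is closed in $U$, and $O=U$. Periods are excluded exactly as in the previous proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Sufficiency follows from Section \ref{sec:suff}, as periods are bounded away from $0$. Conversely, by Lemma \ref{analytic} the $\phi_j$ are analytic on small balls about the $\xi_j$. In the local coordinates $p_j=\nabla\phi_j$, the function $J$ is a nonzero harmonic polynomial, so it takes both signs near each of its zeros. Now apply Theorem \ref{tuples}.
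\end{proof}

\begin{proof}[Proof of Theorem \ref{ozts}]
Suppose that \eqref{ot} holds. There are no cylindrical points, since the left hand side of \eqref{ot} vanishes when all $\widehat{f}_j$ are supported near one. By Proposition \ref{criterion}(ii) with $\sigma=1/2$, the tuple $(S,\hdots,S)$ is admissible, and Theorem \ref{main} gives (c). Conversely, we saw in Section \ref{sec:suff} that (c) implies the hypotheses of Proposition \ref{criterion}(i).
\end{proof}

We close this section with three examples concerning the hypotheses of Theorem \ref{tuples}. In each, $J$ takes both signs and Proposition \ref{criterion}(i) applies.

\smallskip
\emph{Dimension.} Let $n=2$ and $\phi_1=\phi_2=\psi$, where $\psi$ is any function on $\R$ with $\psi''>0$. Every collision has $\xi_1=\xi_2$.

\smallskip
\emph{Cylinders.} Let $n=3$, $\phi_1(s,t)=\phi_2(s,t)=\psi(s)$ and $\phi_3(s,t)=t$. The chord of a collision must have nonzero first coordinate. So $\xi_1$ and $\xi_2$ have the same first coordinate, and $J(\xi)=0$.

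\smallskip
\emph{Analyticity.} Let $U_1,\hdots,U_{n-1}$ be very small balls about affinely independent points of $\{s_d=0\}$, and let $U_n=B(0,3)$. Take $\phi_j=|s|^2$ for all $j$, and then add to $\phi_n$ a $C^1$-small bump supported in $\{s_d>2\}$. In a collision $\xi_n$ and $\xi_n'$ are close. Either both lie in $\{s_d<2\}$, where Lemma \ref{period} applies, or both lie in $\{s_d>1\}$, where Lemma \ref{onesign} applies.

\section{The proof of Proposition \ref{list}}\label{sec:list}
The set $\{a\in A:\lambda(e^a)=0\}$ is invariant under translation by $\R\one$. Its sections by hyperplanes complementary to $\one$ are therefore all affinely equivalent to $\Sigma_\lambda$. The algebra $A$ is a product of local algebras with residue field $\R$ or $\C$. These factors are mutually orthogonal for $B(a,b)=\lambda(ab)$, and $\lambda(e^a)$ is a sum of one term from each.

For the first list, translate the point in question to the origin, which replaces $\lambda$ by $\lambda(e^y\,\cdot)$. By the proof of Lemma \ref{sigma}, definiteness means that $B$ has signature $(n,1)$, after changing the sign of $\lambda$ if necessary. A factor on which $B$ is definite has no nonzero element of square zero and is not $\C$, so it is $\R$. Thus $A=\R^k\times A_0$, where $B$ is positive on $\R^k$ and has exactly one negative square on the local algebra $A_0$. The cases $A_0=\R$ and $A_0=\C$ give the last two hypersurfaces, on taking the sections $\R^k\times\{0\}$ and $\R^k\times i\R$.

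Otherwise, let $\mathfrak{m}\neq0$ be the maximal ideal of $A_0$, and let $\mathfrak{m}^r$ be its last nonzero power. Totally isotropic subspaces have dimension at most one. Hence $\dim\mathfrak{m}^r=1$, and the residue field is $\R$. Also $r\leq2$, since otherwise $\mathfrak{m}^{r-1}$ would be totally isotropic. For $a\in\mathfrak{m}$, the contribution of $A_0$ is therefore a constant plus $\lambda(a)+\frac12B(a,a)$. Now $\mathfrak{m}$ is the orthogonal complement of $\mathfrak{m}^r$ in $A_0$, so $B$ is positive semidefinite on $\mathfrak{m}$ with kernel $\mathfrak{m}^r$. Moreover, $\lambda$ is nonzero on $\mathfrak{m}^r$ by nondegeneracy. The section $\R^k\times\mathfrak{m}$ gives the first family. All values of $k$ occur, by \eqref{examples}.

For the second list we need the local Frobenius algebras of dimension at most four. With residue field $\C$, they are $\C$ and $\C[t]/(t^2)$. With residue field $\R$, the annihilator of $\mathfrak{m}$ is one-dimensional. So either the algebra is $\R[t]/(t^k)$, or $\dim\mathfrak{m}/\mathfrak{m}^2=2$ and $\dim\mathfrak{m}^2=1$. In suitable affine coordinates, in which adding a multiple of the unit changes only $s$, the possible terms are
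$$
\begin{array}{ll}
\text{dimension }1:&\pm e^s;\\
\text{dimension }2:&e^sx,\quad e^s\cos x;\\
\text{dimension }3:&\pm e^s(z-x^2);\\
\text{dimension }4:&e^s(z-xy-x^3),\quad \pm e^s(z-x^2\pm y^2),\quad e^s(x\cos z-y\sin z).
\end{array}
$$
Adding terms in independent variables of total dimension four, and setting one of the coordinates $s$ equal to zero, gives the stated surfaces. \qed

\section{The proof of Theorem \ref{false}}\label{sec:false}
Let $\sigma<1/2$. The example consists of $K$ tight clusters of frequencies, whose waves are placed far apart in space. Unless indicated otherwise, implicit constants are independent of the parameters $K$, $r$ and $\delta$ below.

The image of $\nabla\phi$ contains an open ball $P$. Let $b_1,\hdots,b_d$ be the standard basis of $\R^d$ and let $b_n=0$. Given $a_1,\hdots,a_K\in P$ and small $r>0$, choose $\xi_{j,k}$ with
$$
\nabla\phi(\xi_{j,k})=p_{j,k}:=a_k+rb_j.
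$$
For $\mathbf{k}=(k_1,\hdots,k_n)$ let $J_{\mathbf{k}}=|J(\xi_{1,k_1},\hdots,\xi_{n,k_n})|$. Then $J_{\mathbf{k}}=|\det(rI+M_{\mathbf{k}})|$, where $M_{\mathbf{k}}$ has columns $a_{k_j}-a_{k_n}$, $j<n$.

If $\mathbf{k}$ is constant, then $J_{\mathbf{k}}=r^d$. If not, then the coefficient $\tr M_{\mathbf{k}}$ of $r^{d-1}$ is a nonzero linear function of $(a_1,\hdots,a_K)$. Choose the $a_k$ so that none of these traces vanishes. Then $J_{\mathbf{k}}\geq c_Kr^{d-1}$ for nonconstant $\mathbf{k}$ and small $r$, where $c_K>0$. As $2\sigma-1<0$, we may fix $r$ so small that
\begin{equation}\label{diag}
\sum_{\mathbf{k}}J_{\mathbf{k}}^{2\sigma-1}\leq2Kr^{d(2\sigma-1)}.
\end{equation}

Fix a nonnegative $h\in C_c^\infty(B(0,1/2))$ of integral $1$, and write $\check{h}(x)=\int e^{ix\cdot u}h(u)du$, so that $|\check{h}(x)|\geq1/2$ for $|x|\leq2$. For $z_1,\hdots,z_K\in\R^d$ let
$$
g_j(\xi)=\sum_{k=1}^K\delta^{-d}h\Bigl(\frac{\xi-\xi_{j,k}}{\delta}\Bigr)e^{-iz_k\cdot(\xi-\xi_{j,k})/\delta}.
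$$
For small $\delta$ these functions are transversally supported, and by \eqref{diag} the right hand side of \eqref{conj} is $\lesssim\delta^{-n}K^{1/d}r^{2\sigma-1}$.

Expand $T_\sigma(g_1,\hdots,g_n)(x/\delta,\hdots,x/\delta)$ as a sum over $\mathbf{k}$, and write $x=(x',t)$. As $\delta\to0$, the modulus of the term indexed by $\mathbf{k}$ converges locally uniformly to
$$
J_{\mathbf{k}}^\sigma\prod_{j=1}^n|\check{h}(x'+tp_{j,k_j}-z_{k_j})|.
$$
On the set $Q_k=\{|x'+ta_k-z_k|\leq1,\ |t|\leq1/r\}$, this limit is at least $2^{-n}r^{d\sigma}$ for $\mathbf{k}=(k,\hdots,k)$. Take the $z_k$ so far apart that the $Q_k$ are disjoint, and that on $Q_k$ the other limits add up to at most half of this amount. For small $\delta$, the left hand side of \eqref{conj} is then $\gtrsim\delta^{-n}Kr^{2\sigma-1}$. Since $d\geq2$ and $K$ is arbitrary, \eqref{conj} fails.

For \eqref{kak}, let $\mathbb{T}_j$ consist of the tubes through $(z_k,0)$ parallel to $(-p_{j,k},1)$, with $c_T=1$. For each $k$, the $n$ corresponding tubes meet in a set of volume $\gtrsim1/r$, and these sets are disjoint if the $z_k$ are far apart. Since $\theta\sim J_{\mathbf{k}}$, the left hand side is $\gtrsim Kr^{2\sigma-1}$, while the right hand side is $\lesssim K^{1/d}r^{2\sigma-1}$. So \eqref{kak} fails too.

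Finally, let $s=2\sigma-1>0$. We deduce \eqref{kak} from its known case $\sigma=1/2$ by choosing Auerbach bases. We may assume that all $c_T>0$. Let $V_j$ be the span of the directions in $\mathbb{T}_j$, and for $\ell\in V_j^*$ let
$$
\|\ell\|_j=\Bigl(\sum_{T\in\mathbb{T}_j}c_T|\ell(e(T))|^s\Bigr)^{1/s}.
$$
Choose a basis $(\ell_{j,i})_i$ of $V_j^*$ whose determinant has the largest modulus subject to $\|\ell_{j,i}\|_j\leq1$. By Cramer's rule, each coordinate of any $\ell$ in this basis has modulus at most $\|\ell\|_j$.

On $V_1\times\cdots\times V_n$ write $\det=\sum_{\mathbf{i}}D_{\mathbf{i}}\,\ell_{1,i_1}\otimes\cdots\otimes\ell_{n,i_n}$. Using the coordinate bound in each variable in turn gives
$$
|D_{\mathbf{i}}|^s\leq\Lambda:=\sum_{T_1,\hdots,T_n}\theta^s\,c_{T_1}\cdots c_{T_n}.
$$
For $T\in\mathbb{T}_j$ put $c_T'=c_T\max_i|\ell_{j,i}(e(T))|^s$. Then
$$
\theta^{2\sigma}\prod_{j=1}^nc_{T_j}\lesssim\Lambda\,\theta\prod_{j=1}^nc_{T_j}',\qquad\sum_{T\in\mathbb{T}_j}c_T'\leq n,
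$$
with a constant depending only on $n$ and $\sigma$. The case $\sigma=1/2$, applied to the coefficients $c_T'$, bounds the left hand side of \eqref{kak} by a constant multiple of $\Lambda^{1/d}$, as required. \qed

\end{document}
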